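\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Dbar}{{\mathcal D}}
\newcommand{\Rbar}{{\mathcal R}}
\newcommand{\Had}{{\mathcal H}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of lower bounds on\\
maximal determinants of binary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\Dbar(n)$ for the largest determinant of a $\{\pm1\}$-matrix of
order~$n$, and put $\Rbar(n)=\Dbar(n)/n^{n/2}$. Suppose that $n=h+d$,
where $d\ge1$ and a Hadamard matrix of order $h$ exists. Brent, Osborn
and Smith showed that
\[
\Rbar(n)>\left(\frac{2}{\pi e}\right)^{d/2}
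 \left(1-d^2\sqrt{\frac{\pi}{2h}}\right).
\]
We give a short proof which also removes the second factor, as they
conjectured to be possible. A single expectation shows that every
$\{\pm1\}$-matrix of order $m$ with positive determinant has a border
of width one that multiplies the determinant by more than
$\sqrt{2(m+1)/\pi}$. The bound follows on bordering $d$ times.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $n\ge1$, write $\Dbar(n)$ for the largest determinant of a
$\{\pm1\}$-matrix of order $n$, and put $\Rbar(n):=\Dbar(n)/n^{n/2}$.
Hadamard's inequality~\cite{Hadamard} says that $\Rbar(n)\le1$. Equality
holds exactly on the set $\Had$ of Hadamard orders, which conjecturally
contains every positive multiple of four. Our subject is how small
$\Rbar(n)$ can be when $n=h+d$ with $h\in\Had$ and $d\ge1$.

Clements and Lindstr\"om~\cite{CL65} obtained $\Rbar(n)>(3/4)^{n/2}$, and
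Brent and Osborn~\cite{BO} obtained $\Rbar(n)\ge(4/(ne))^{d/2}$.
For fixed $d\ge2$, the first bounds that do not decay with $n$ are due to
Brent, Osborn and Smith~\cite{BOS12,BOS14,BOS}. The main theorem
of~\cite{BOS} (Theorem~3.4 there) states that, for $h\ge4$ and
$\mu=1+2^{-h}h\binom{h}{h/2}$,
\begin{equation}\label{eq:BOS}
\Dbar(n)\ge h^{h/2}\mu^d\left(1-\frac{d^2}{\mu}\right),\quad
\Rbar(n)>\left(\frac{2}{\pi e}\right)^{d/2}
 \left(1-d^2\sqrt{\frac{\pi}{2h}}\right).
\end{equation}
Its authors conjectured~\cite{BOS12,BOS14} that the last factor in the
bound on $\Rbar(n)$ is unnecessary. They proved this for
$d\le3$~\cite[Thm.~3.6]{BOS}, and for all sufficiently large $n$ when
$h$ is the largest Hadamard order not exceeding $n$~\cite{BOS14}.
For surveys of the problem, see~\cite{BEHO} and~\cite[\S5.2]{EKLO}.

The proof of~\eqref{eq:BOS} in~\cite{BOS} attaches a random border of
width $d$ to a Hadamard matrix, and has to control the determinant of a
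$d\times d$ Schur complement with dependent entries. It does so by means
of a double binomial sum for the variances, Stirling's series with error
bounds, Chebyshev's inequality, and a perturbation bound of Ostrowski.

We instead attach a border of width one, $d$ times. The border consists
of a random column and a row chosen by majority vote. For a Hadamard
matrix this is the case $d=1$ of the construction in~\cite{BOS}, and the
idea goes back to Brown and Spencer~\cite{BS} and Best~\cite{Best}; see
Farmakis and Kounias~\cite{FK} for its application to determinants. The
apparent obstacle to repeating it is that the matrix is no longer
Hadamard after the first step. Our observation is that this does not
matter: \emph{the expected factor by which the determinant grows is the
same for all nonsingular $\{\pm1\}$-matrices of a given order}. We know
of no earlier statement of this fact. Non-Hadamard matrices were bordered
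deterministically in~\cite{BO}, with a gain of only a factor of~$2$ per
step.

The observation is proved in \S\ref{sec:construction}. In
\S\ref{sec:bounds} we deduce Theorem~\ref{thm:main}, which gives
\[
\Dbar(n)\ge h^{h/2}\mu^d\quad\text{and}\quad
\Rbar(n)>\left(\frac{2}{\pi e}\right)^{d/2}
\]
for all $d\ge1$. This contains both~\eqref{eq:BOS} and the conjecture.
Beyond elementary linear algebra and probability, the proof uses only
Wallis's product and the inequality $(1+1/m)^m<e$. The old and new
bounds are compared numerically in \S\ref{sec:numerics}.

\section{The one-step construction}\label{sec:construction}

For integers $k,m\ge0$, define
\[
p_k:=\frac{1}{4^k}\binom{2k}{k},\qquad
\mu(m):=1+m\,p_{\lfloor m/2\rfloor}.
\]
When $h$ is even, $\mu(h)$ is the number $\mu$ in~\eqref{eq:BOS}.

\subsection{Details of the construction}\label{subsec:details}

Take any nonsingular $\{\pm1\}$-matrix $A=(a_{ij})$ of order $m\ge1$.
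Pick a column vector $b\in\{\pm1\}^m$ uniformly at random, and set
\[
c:=\sgn(A^Tb),\qquad
\widetilde A:=\begin{bmatrix}A&b\\-c^T&1\end{bmatrix},
\]
where $\sgn$ acts on each coordinate and $\sgn(0):=+1$. Then
$\widetilde A$ is a $\{\pm1\}$-matrix of order $m+1$. Adding
$c^TA^{-1}[\,A\;\;b\,]$ to its last row gives the Schur complement formula
\begin{equation}\label{eq:Schur}
\det\widetilde A=(1+c^TA^{-1}b)\det A.
\end{equation}

\subsection{The expected determinant}\label{subsec:mean}

The first lemma is a matrix form of the standard calculation of one
voter's influence on a majority vote (see, for
example,~\cite[Ch.~2]{ODonnell}).

\begin{lemma}\label{lem:vote}
If $b$ and $c$ are as in \S\ref{subsec:details} and
$k=\lfloor m/2\rfloor$, then $\E[bc^T]=p_kA$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$. The products $a_{\ell j}b_\ell$, $1\le\ell\le m$, are
independent uniform signs. Put $x=a_{ij}b_i$ and
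$s=\sum_{\ell\ne i}a_{\ell j}b_\ell$, so that
\[
b_ic_j=a_{ij}\,x\sgn(s+x).
\]
For fixed $s$, the mean of $x\sgn(s+x)$ over $x=\pm1$ is $1$ if
$s\in\{-1,0\}$, and $0$ otherwise. Hence
$\E[b_ic_j]=a_{ij}\,\Prob[s\in\{-1,0\}]$. As $s$ is a sum of $m-1$ signs,
this probability is $2^{-2k}\binom{2k}{k}$ if $m=2k+1$, and
$2^{1-2k}\binom{2k-1}{k}$ if $m=2k$. Both numbers equal $p_k$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $A$ and $\widetilde A$ are as in \S\ref{subsec:details}, then
$\E[\det\widetilde A]=\mu(m)\det A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vote},
\[
\E[c^TA^{-1}b]=\tr\bigl(A^{-1}\E[bc^T]\bigr)=p_k\tr(A^{-1}A)=m\,p_k.
\]
Now take expectations in~\eqref{eq:Schur}.
\end{proof}

\begin{remark}
For given $b$, the factor in~\eqref{eq:Schur} is largest when
$c=\sgn(A^{-1}b)$. This agrees with our choice if $A$ is a Hadamard
matrix, but not in general. The advantage of $\sgn(A^Tb)$ is that it
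makes $\E[bc^T]$ a multiple of $A$, so that $A^{-1}$ cancels and never
has to be estimated.
\end{remark}

It remains to estimate $\mu(m)$.

\begin{lemma}\label{lem:mu}
The function $\mu(m)$ is nondecreasing, and
$\mu(m)>\sqrt{2(m+1)/\pi}$.
\end{lemma}

\begin{proof}
We have $p_0=1$ and $(2k+2)p_{k+1}=(2k+1)p_k$. Thus
$\mu(2k)<\mu(2k+1)=\mu(2k+2)$, which proves the first claim. The same
recurrence gives
\[
\frac{1}{(2k+1)p_k^2}=\prod_{j=1}^{k}\frac{4j^2}{4j^2-1}
<\prod_{j=1}^{\infty}\frac{4j^2}{4j^2-1}=\frac{\pi}{2},
\]
the last equality being Wallis's product. Take $k=\lfloor m/2\rfloor$.
Then $2k+1\le m+1$, so $p_k^2>2/(\pi(m+1))$. Since $p_k\le1$, we get
$\mu(m)\ge(m+1)p_k>\sqrt{2(m+1)/\pi}$.
\end{proof}

\section{The lower bounds}\label{sec:bounds}

We first compare consecutive orders, and then iterate.

\begin{lemma}\label{lem:step}
For every $m\ge1$,
\[
\Dbar(m+1)\ge\mu(m)\,\Dbar(m)\quad\text{and}\quad
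\Rbar(m+1)>\left(\frac{2}{\pi e}\right)^{1/2}\Rbar(m).
\]
\end{lemma}

\begin{proof}
By induction from $\Dbar(1)=1$, we may assume that $\Dbar(m)>0$. Apply
Lemma~\ref{lem:mean} to a matrix $A$ with $\det A=\Dbar(m)$. For some $b$
the determinant of $\widetilde A$ is at least its mean, and this gives
the first inequality. By Lemma~\ref{lem:mu}, it follows that
\[
\frac{\Rbar(m+1)}{\Rbar(m)}
\ge\frac{\mu(m)}{\sqrt{m+1}}\left(1+\frac1m\right)^{-m/2}
>\left(\frac{2}{\pi}\right)^{1/2}e^{-1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $h\in\Had$ and $n=h+d$, where $d\ge1$. Then
\begin{equation}\label{eq:D}
\Dbar(n)\ge h^{h/2}\prod_{m=h}^{n-1}\mu(m)\ge h^{h/2}\mu(h)^d
\end{equation}
and
\begin{equation}\label{eq:R}
\Rbar(n)>\left(\frac{2}{\pi e}\right)^{d/2}.
\end{equation}
\end{theorem}

\begin{proof}
Start from $\Dbar(h)=h^{h/2}$ and $\Rbar(h)=1$, and apply
Lemma~\ref{lem:step} for $m=h,\ldots,n-1$. The second inequality
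in~\eqref{eq:D} holds because $\mu(m)$ is nondecreasing.
\end{proof}

\begin{remark}
The factors $1-d^2/\mu$ and $1-d^2\sqrt{\pi/(2h)}$ are less than $1$, so
Theorem~\ref{thm:main} implies both inequalities in~\eqref{eq:BOS}. It
also implies the separate result for $d\le3$ in~\cite[Thm.~3.6]{BOS}.
That result consists of~\eqref{eq:R} and the bound
$\Dbar(n)\ge h^{h/2}(\mu^d-\eta)$, with $\eta=0$, $1$, $5h^{1/2}+3$ for
$d=1$, $2$, $3$ respectively.
\end{remark}

\section{Numerical comparisons}\label{sec:numerics}

Table~\ref{tab:two} treats $d=2$. It sets the values listed
in~\cite[Table~2]{BOS} beside those obtained by dividing the first bound
in~\eqref{eq:D} by $n^{n/2}$. All three bounds tend to $2/(\pi e)$, so
the gain is greatest at small orders.

\begin{table}[ht]
\centering
\caption{Old and new lower bounds on $\Rbar(n)$ when $n=h+2$.}
\label{tab:two}
\vspace{8pt}
\begin{tabular}{|c|c|c|c|}
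\hline
$n$&\cite[Thm.~3.4]{BOS}&\cite[Thm.~3.6]{BOS}&Theorem~\ref{thm:main}\\
\hline
10 & --     & 0.3752 & 0.4519\\
14 & --     & 0.3609 & 0.4130\\
18 & 0.0127 & 0.3498 & 0.3891\\
98 & 0.1601 & 0.2897 & 0.2962\\
998& 0.2142 & 0.2524 & 0.2530\\
\hline
\end{tabular}
\end{table}

For $d=4$, the example in~\cite{BOS} has $h=664$. There the first bound
in~\eqref{eq:BOS} gives $\Rbar(668)>0.0169$, while~\eqref{eq:D} gives
$\Rbar(668)>0.066$. This now serves only to compare the methods, since
Alp\"oge, Voinov and Reynolds-Haertle found a Hadamard matrix of order
$668$ in 2026 (see~\cite{EKLO}).

Finally, Lemma~\ref{lem:step} can be started from an order outside
$\Had$. If $q$ is an odd prime power and $m=2(q^2+q+1)$, then
$\Dbar(m)=(2m-2)(m-2)^{m/2-1}$ by a construction of Koukouvinos, Kounias
and Seberry~\cite{KKS}, so $\Rbar(m)\to2/e$ as $q\to\infty$. Along the
orders $n=m+1\equiv3\pmod4$ we therefore have
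\[
\liminf_{q\to\infty}\Rbar(n)\ge
\frac2e\left(\frac{2}{\pi e}\right)^{1/2}\approx0.356.
\]
Ehlich's upper bound~\cite{Ehlich} on $\Rbar(n)$ for this congruence
class tends to $2e^{-3/2}\,11^3\,7^{-7/2}\approx0.6545$. Thus, for large
$q$, the maximal determinant exceeds $0.54$ of Ehlich's bound. The best
ratio along an infinite family recorded in~\cite[\S5.2]{EKLO} is the
value $0.48$ of Browne \emph{et al}~\cite{BEHO}.

\end{document}
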